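\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lk}{\operatorname{link}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Face Vectors of Flag Spheres and Flag Leray Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Tur\'an-type bounds in which a topological hypothesis replaces colorability. The upper bound conjecture for flag spheres is shown to hold, for all face numbers, up to a factor $1+o(1)$ in the number of vertices. The error tends to zero with the ratio of the dimension to the number of vertices, however large the dimension is. We obtain a similar theorem for flag $d$-Leray complexes. For $d$-collapsible complexes we determine exactly the least number of missing faces, which extends Eckhoff's bound on intersecting pairs of boxes to arbitrary convex sets.
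\end{abstract}

\section{Introduction}

For a simplicial complex $\Delta$ on $n$ vertices, let $f_k=f_k(\Delta)$ count the faces with $k$ elements, so that $f_0=1$ and $f_1=n$. We put $f_\Delta(x)=\sum_k f_kx^k$. A \emph{missing face} is an inclusion-minimal non-face. The complex is \emph{flag} if all missing faces have two elements, that is, if it is the clique complex of a graph. We write $T(n,r)$ for the Tur\'an graph and $t_k(n,r)$ for its number of $k$-cliques.

Homology has rational coefficients. A complex is \emph{$d$-Leray} if the reduced homology of each induced subcomplex vanishes in all dimensions at least $d$. An \emph{elementary $d$-collapse} takes a face $F$ with $|F|\le d$ that lies in a single maximal face, and removes all faces containing $F$. A complex is \emph{$d$-collapsible} if such steps can remove all its faces, the empty one included. Nerves of finite families of convex sets in $\mathbb R^d$ are $d$-collapsible, and $d$-collapsible complexes are $d$-Leray~\cite{We}.

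Goodarzi~\cite{Go}, confirming a conjecture of Kozlov~\cite{Ko}, showed that $T(n,r)$ maximizes every ratio $f_k/f_{k-1}$ among $r$-colorable complexes on $n$ vertices. This determines the convex hull of their face vectors. For clique vectors of graphs see also~\cite{SS}. Tur\'an graphs are expected to be extremal in two further settings, where the number of parts comes from topology and is smaller than the size of the largest face.

The first is that of flag spheres. The \emph{flag upper bound conjecture} of Nevo and Petersen~\cite{NP} and Lutz and Nevo~\cite{LN} predicts that in dimension $2m-1$ the face numbers are maximized by a join of $m$ cycles of nearly equal lengths. In dimension $2m$ the candidate is the suspension of such a join. Zheng proved the conjecture in dimensions $3$ and $5$; see the survey~\cite{Zh}. Adamaszek and Hladk\'y~\cite{AH} proved it for manifolds of any fixed odd dimension once $n$ is large enough. When $m$ grows with $n$, the standard estimates lose an exponential factor. For instance, the conjectured maximum of $f_m$ is about $(n/m)^m$ for $n$ much larger than $m$, while Zykov's theorem gives $2^{m-o(m)}(n/m)^m$.

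To state our bounds, define for $0<\eps<1$
\[
\Theta(\eps)=\eta^{-\eta/(1-\eta)},\qquad\text{where }\eta=1-(1-\eps)^2,
\]
and put $\Theta(0)=1$. Then $1\le\Theta(\eps)<e$, and $\Theta(\eps)=1+O(\eps\log(1/\eps))$ as $\eps\to0$.

\begin{thm}\label{sphere}
Let $m\ge1$, and let $\Delta$ be a flag complex on $n$ vertices that is a homology $(2m-1)$-manifold without boundary or a homology $2m$-sphere. Put $\eps=\sqrt{(m+2)/n}$. Let $J$ be the join of $m$ cycles of length $\lceil\Theta(\eps)n/m\rceil$ in the first case, and its suspension in the second. Then
\[
f_k(\Delta)\le f_k(J)\quad\text{for all }k,\qquad\text{and}\qquad
f_2(\Delta)\le\Big(1-\frac{(1-\eps)^2}{m}\Big)\frac{n^2}{2}.
\]
\end{thm}

In particular, the largest number of facets of a flag sphere of dimension $2m-1$ or $2m$ is $((1+o(1))n/m)^m$, up to a factor $2$, whenever $n/m\to\infty$. The convergence may be arbitrarily slow.

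The second setting comes from Helly-type problems. For $d\le r\le n$, let $E(n,r,d)$ be the clique complex of the join of $K_{r-d}$ and $T(n-r+d,d)$. Eckhoff~\cite{Ec} proved that $E(n,r,d)$ has the largest face numbers among nerves of $n$ axis-parallel boxes in $\mathbb R^d$ with no $r+1$ sharing a point. The case of edges had been conjectured by Kalai~\cite{Ka1}. These nerves are flag and $d$-Leray. A recurring problem is to extend Helly-type theorems to Leray complexes~\cite{BK}, and one may ask whether these two properties already imply Eckhoff's bound. We prove an asymptotic form of this, together with an analogue of Goodarzi's theorem.

\begin{thm}\label{leray}
Let $1\le d\le r\le n$, and let $\Delta$ be a flag $d$-Leray complex on $n$ vertices whose faces have at most $r$ elements. Put $\eps=\sqrt{(r-d)/n}$.
\begin{enumerate}
\item[(a)] The vector $(f_1,\dots,f_r)$ lies in the convex hull of the truncations $(g_1,\dots,g_j,0,\dots,0)$, $1\le j\le r$, where $g_1=n$ and
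\[
\frac{g_k}{g_{k-1}}=\frac nk\max\Big\{1-\frac{(k-1)(1-\eps)^2}{d},\ \eps\Big\}.
\]
\item[(b)] With $s=\lceil\Theta(\eps)n/d\rceil$, one has $f_k(\Delta)\le f_k(E(ds+r-d,r,d))$ for all $k$.
\end{enumerate}
\end{thm}

If $d=r$ and $r$ divides $n$, then $g$ is the clique vector of $T(n,r)$. For $d=1$, the resulting bound on $f_2$ has the same form as Holmsen's bound for graphs without induced $4$-cycles~\cite{Ho}. Fl{\o}ystad and Holmsen~\cite{FH} study such graphs under the $2$-Leray hypothesis.

For collapsible complexes we obtain an exact result, which does not even require flagness.

\begin{thm}\label{exact}
Let $1\le d\le r\le n$. A $d$-collapsible complex on $n$ vertices whose faces have at most $r$ elements has at least
\[
\sum_{j=1}^{n-r}\Big\lceil\frac jd\Big\rceil
\]
missing faces, and $E(n,r,d)$ attains this bound. In particular, if such a complex is flag, it has at most as many edges as $E(n,r,d)$.
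\end{thm}

The case $d=r$ contains Tur\'an's theorem, and nerves of boxes give the edge case of Eckhoff's theorem.

Theorems~\ref{sphere} and~\ref{leray} fall short of the exact statements. We prove neither the flag upper bound conjecture nor Eckhoff's bound for all flag Leray complexes. Remark~\ref{limit} explains why our method cannot remove the error.

Section~\ref{2} bounds the ratios $f_k/f_{k-1}$ for large $k$, using topology alone. Section~\ref{3} uses flagness to carry these bounds down to small $k$. Theorems~\ref{sphere} and~\ref{leray} are deduced in Section~\ref{4}, and Theorem~\ref{exact} is proved in Section~\ref{5}.

\section{Nikulin's Inequality}\label{2}

Let $\delta,q\ge0$ be integers. We say that $\Delta$ has \emph{type $(\delta,q)$} if
\begin{equation}\label{type}
(k-\delta)f_k\le(\delta+q-k+1)f_{k-1}\qquad\text{for all }k\ge1.
\end{equation}
Such a complex has no face with more than $\delta+q$ elements, and it also has type $(\delta,q+1)$. Comparing coefficients shows that \eqref{type} holds exactly when the polynomial
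\[
D_{\delta,q}f_\Delta=\big(\delta+(\delta+q)x\big)f_\Delta-x(1+x)f_\Delta'
\]
has nonnegative coefficients. We shall use the identity
\begin{equation}\label{basic}
D_{\delta,q}\big(x^i(1+x)^{j-i}\big)=\big(\delta-i+(\delta+q-j)x\big)\,x^i(1+x)^{j-i}.
\end{equation}

Inequalities of this kind for polytopes are due to Nikulin~\cite{Ni}. The two lemmas below are variants of his argument.

\begin{lem}\label{ler}
Let $d\le r$. A $d$-Leray complex whose faces have at most $r$ elements has type $(d,r-d)$.
\end{lem}

\begin{proof}
By a theorem of Kalai, every $d$-Leray complex has the same face vector as some $d$-collapsible complex; see~\cite{Ka2} and~\cite[Section 2.4]{BK}. So we may assume that $\Delta$ is $d$-collapsible. Each elementary collapse removes an interval $\{H:F\subseteq H\subseteq G\}$ with $|F|\le d$ and $|G|\le r$. Hence $f_\Delta$ is a sum of polynomials $x^i(1+x)^{j-i}$ with $i\le d$ and $i\le j\le r$. Now apply \eqref{basic}.
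\end{proof}

\begin{lem}\label{sph}
\begin{enumerate}
\item[(a)] A homology $2m$-sphere, $m\ge0$, has type $(m,m+2)$ and satisfies
\[
f_{m+j}\le\Big(\binom mj+2\binom m{j-1}\Big)f_m\qquad(j\ge0).
\]
\item[(b)] A homology $(2m-1)$-manifold without boundary, $m\ge1$, has type $(m,m+1)$ and satisfies
\[
f_{m+j}\le\binom mjf_m\qquad(j\ge0).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $f_\Delta=\sum_ih_ix^i(1+x)^{2m+1-i}$. The $h$-vector of a homology sphere is nonnegative and satisfies $h_i=h_{2m+1-i}$; see~\cite[Chapter II]{St}. Both assertions are linear in $f_\Delta$. It therefore suffices to verify them for $P+Q$, where
\[
P=x^b(1+x)^a,\qquad Q=x^a(1+x)^b,\qquad a=m+1+u,\quad b=m-u,
\]
and $0\le u\le m$. By \eqref{basic},
\begin{align*}
D_{m,m+2}(P+Q)&=(u+x)P+(x-1-u)Q\\
&=u(P-Q)+(xP-Q)+xQ.
\end{align*}
The polynomial $(1+x)^{a-b}$ dominates both $x^{a-b}$ and $x^{a-b-1}$ coefficientwise. So $P-Q$ and $xP-Q$ have nonnegative coefficients, which gives the type.

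For the second assertion let $0\le j\le m+1$ and $l=m+1-j$. The coefficient of $x^{m+j}$ in $P+Q$ is $\binom al+\binom bl$, and the coefficient of $x^m$ is $\binom a{m+1}\ge1$. Every $l$-subset of an $a$-set lies in an $(m+1)$-subset, and $b\le m$. Hence
\[
\binom al+\binom bl\le\binom a{m+1}\Big(\binom{m+1}l+\binom ml\Big).
\]
The last bracket equals $\binom mj+2\binom m{j-1}$.

(b) Vertex links are homology $2(m-1)$-spheres, and
\[
\sum_vf_{k-1}(\lk v)=kf_k.
\]
By (a) the links have type $(m-1,m+1)$. Summing over them gives, for $k\ge2$,
\[
(k-m)\,kf_k\le(2m+2-k)(k-1)f_{k-1}.
\]
This implies \eqref{type} with $(\delta,q)=(m,m+1)$ for $2\le k\le2m+2$, and the other cases are trivial. Summing the second inequality of (a) gives
\[
(m+j)f_{m+j}\le\Big(\binom{m-1}j+2\binom{m-1}{j-1}\Big)mf_m=(m+j)\binom mjf_m.\qedhere
\]
\end{proof}

\section{Clique Vectors}\label{3}

In this section $\Delta$ is a flag complex on $n$ vertices whose largest face has $\omega$ elements. For $2\le k\le\omega+1$ put
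\[
a_k=\frac{kf_k}{f_{k-1}},\qquad b_k=\frac{n-a_k}{k-1}.
\]
For a Tur\'an graph with equal parts, each $b_k$ is the size of a part. The next lemma is the inequality of Moon and Moser~\cite{MM}; we recall its proof.

\begin{lem}\label{mm}
One has $b_2\ge b_3\ge\dots\ge b_{\omega+1}=n/\omega$.
\end{lem}

\begin{proof}
Let $\ell(F)$ be the number of vertices in the link of $F$. Fix $2\le k\le\omega$ and a face $F$ with $k$ elements. A vertex in the link of $F$ lies in all $k$ links of the faces $F\setminus\{v\}$, $v\in F$. Any other vertex belongs to $F$ or, by flagness, has a non-neighbor in $F$. So it lies in at most one of these links. Therefore
\[
\sum_{v\in F}\ell(F\setminus\{v\})\le n+(k-1)\ell(F).
\]
Summing over $F$ and using the Cauchy--Schwarz inequality, we get
\[
\frac{(kf_k)^2}{f_{k-1}}\le\sum_{|G|=k-1}\ell(G)^2\le nf_k+(k-1)(k+1)f_{k+1}.
\]
Thus $ka_k\le n+(k-1)a_{k+1}$, which says that $b_k\ge b_{k+1}$. Finally, $a_{\omega+1}=0$.
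\end{proof}

To prove Tur\'an's theorem from this lemma one starts at the first vanishing face number. For a complex of type $(\delta,q)$, starting at $k=\delta+1$ gives an error that deteriorates with $\delta$. We start slightly higher, at $k$ close to $\delta/(1-\sqrt{q/n})$, where this dependence disappears.

\begin{thm}\label{ratio}
Let $\Delta$ be a flag complex on $n$ vertices of type $(\delta,q)$, with $\delta\ge1$ and $q<n$. Put
\[
\eps=\sqrt{q/n},\qquad\sigma=\frac{(1-\eps)^2n}{\delta},\qquad K=\Big\lfloor\frac{\delta}{1-\eps}\Big\rfloor+1.
\]
Then:
\begin{enumerate}
\item[(a)] $kf_k\le\eps nf_{k-1}$ for $k\ge K$;
\item[(b)] $kf_k\le(n-(k-1)\sigma)f_{k-1}$ for $1\le k\le K$;
\item[(c)] $f_k\le\binom{\delta}{k}\big(\Theta(\eps)n/\delta\big)^k$ for $0\le k\le\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $k\ge K$, then $k>\delta/(1-\eps)$. So $k-\delta>\eps k$ and $k\ge\delta+1$, and \eqref{type} gives $(k-\delta)f_k\le qf_{k-1}$. If $q=0$, then $f_k=0$. Otherwise $\eps kf_k\le\eps^2nf_{k-1}$, as required.

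(b) The case $k=1$ is trivial, and both sides vanish if $k>\omega+1$. Put $L=\min\{K,\omega+1\}\ge2$. Then $a_L\le\eps n$: this is (a) if $L=K$, and otherwise $a_L=0$. Since $L-1\le\delta/(1-\eps)$, Lemma~\ref{mm} gives, for $2\le k\le L$,
\[
b_k\ge b_L\ge\frac{(1-\eps)n}{\delta/(1-\eps)}=\sigma.
\]
This is the assertion.

(c) Let $\eta=1-(1-\eps)^2$ and
\[
\psi(u)=\log\Big(1+\frac{\eta u}{1-u}\Big)\qquad(0\le u<1).
\]
For $0\le i<\delta$ we have $n-i\sigma=\frac n\delta(\delta-i)e^{\psi(i/\delta)}$. Multiplying the inequalities in (b) therefore yields
\[
f_k\le\binom\delta k\Big(\frac n\delta\Big)^k\exp\sum_{i=0}^{k-1}\psi(i/\delta).
\]
As $\psi$ is nondecreasing,
\[
\sum_{i=0}^{k-1}\psi(i/\delta)\le\delta\int_0^{k/\delta}\psi(u)\,du\le k\int_0^1\psi(u)\,du.
\]
Writing $\psi(u)=\log(1-(1-\eta)u)-\log(1-u)$, we find that the last integral equals $-\eta\log\eta/(1-\eta)=\log\Theta(\eps)$.
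\end{proof}

\begin{rem}\label{limit}
The square root in $\eps$ cannot be avoided if only the type is known. Let $M>\delta$ divide $n$. For the clique complex of $T(n,M)$ and $\delta<k\le M$,
\[
(k-\delta)\frac{f_k}{f_{k-1}}=\frac nM\cdot\frac{(k-\delta)(M+1-k)}{k}\le\frac nM\big(\sqrt{M+1}-\sqrt\delta\big)^2.
\]
So this complex has type $(\delta,q)$ as soon as
\[
q\ge M-\delta+\frac nM\big(\sqrt{M+1}-\sqrt\delta\big)^2.
\]
For $M$ close to $\delta/(1-\eps)^2$, with $\eps$ fixed and both $\delta$ and $n/\delta$ large, the right-hand side is $(\eps^2+o(1))n$. In that range Theorem~\ref{ratio}(b) is asymptotically sharp.
\end{rem}

\section{Proof of Theorems~\ref{sphere} and~\ref{leray}}\label{4}

\begin{proof}[Proof of Theorem~\ref{sphere}]
A flag homology manifold without boundary whose facets have $D$ elements has at least $2D$ vertices. Indeed, flagness forces the $D$ vertices opposite to a facet across its ridges to be distinct. Thus $n\ge4m>m+2$, and $s=\lceil\Theta(\eps)n/m\rceil\ge4$.

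By Lemma~\ref{sph}, $\Delta$ has type $(m,m+2)$. The bound on $f_2$ is now Theorem~\ref{ratio}(b) with $k=2$. Theorem~\ref{ratio}(c) gives
\begin{equation}\label{low}
f_k(\Delta)\le\binom mks^k\qquad(k\le m).
\end{equation}
Put $R(x)=1$ in odd dimension and $R(x)=1+2x$ in even dimension, so that
\[
f_J(x)=R(x)\big(1+sx(1+x)\big)^m.
\]
This polynomial dominates $(1+sx)^m$ coefficientwise, so \eqref{low} settles the case $k\le m$. It also dominates $s^mx^m(1+x)^mR(x)$. By Lemma~\ref{sph} and \eqref{low}, $f_{m+j}(\Delta)$ is at most $s^m$ times the coefficient of $x^j$ in $(1+x)^mR(x)$. This settles the case $k\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leray}]
By Lemma~\ref{ler}, $\Delta$ has type $(d,q)$ with $q=r-d<n$.

(a) The numbers $g_1,\dots,g_r$ are positive. By Theorem~\ref{ratio}(a) and (b), the numbers $\lambda_k=f_k/g_k$ satisfy $1=\lambda_1\ge\dots\ge\lambda_r\ge0$. Put $\lambda_{r+1}=0$. As in~\cite[Lemma 2.1]{Go}, the vector $(f_1,\dots,f_r)$ is the convex combination of the truncations of $g$ with weights $\lambda_j-\lambda_{j+1}$.

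(b) Theorem~\ref{ratio}(c) gives $f_k\le\binom dks^k$ for $k\le d$. Iterating \eqref{type} then gives
\[
f_{d+j}\le\binom qjf_d\le\binom qjs^d\qquad(j\ge0).
\]
Each of these bounds is at most the corresponding coefficient of $(1+x)^q(1+sx)^d$, the face polynomial of $E(ds+q,r,d)$.
\end{proof}

\section{Proof of Theorem~\ref{exact}}\label{5}

We combine the proof of Tur\'an's theorem by deleting one vertex at a time with the first step of a collapse. That step also underlies the standard proof of the fractional Helly theorem.

\begin{proof}
Deleting a vertex $v$ preserves $d$-collapsibility. To see this, omit the collapses at faces that contain $v$, and perform the others in the same order.

Keep $d$ and $r$ fixed and use induction on $n$. For $n=r$ the sum is empty, so let $n>r$. Let $F$ be the face used in the first collapse of $\Delta$, and let $G$ be the only maximal face containing it. Then $|F|\le d$ and $|G|\le r$.

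If $w$ is a vertex outside $G$, then $F\cup\{w\}$ is not a face. So it contains a missing face $M_w$. Both $F$ and $\{w\}$ are faces, so $M_w$ contains $w$ and meets $F$. The sets $M_w$ are distinct, because $M_w\setminus F=\{w\}$, and there are at least $n-r$ of them. Consequently some $v\in F$ lies in at least $\lceil(n-r)/d\rceil$ missing faces.

The missing faces of $\Delta\setminus v$ are exactly the missing faces of $\Delta$ that avoid $v$. By induction there are at least $\sum_{j=1}^{n-r-1}\lceil j/d\rceil$ of these. Adding the two counts proves the bound.

For sharpness, take $r-d$ copies of the cube $[0,1]^d$. For each $i\le d$, add a family of pairwise disjoint slabs of the cube orthogonal to the $i$-th axis, with as many members as the $i$-th part of $T(n-r+d,d)$. The nerve is $E(n,r,d)$, so this complex is $d$-collapsible. Its missing faces are the non-edges of $T(n-r+d,d)$. Building this graph one vertex at a time shows that their number is
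\[
\sum_{j=1}^{n-r+d}\Big(\Big\lceil\frac jd\Big\rceil-1\Big)=\sum_{j=1}^{n-r}\Big\lceil\frac jd\Big\rceil.\qedhere
\]
\end{proof}

\begin{cor}\label{helly}
Consider $n$ nonempty convex sets in $\mathbb R^d$.
\begin{enumerate}
\item[(a)] If there are $\mu$ inclusion-minimal subfamilies with empty intersection, then some point lies in at least $n-\sqrt{2d\mu}$ of the sets.
\item[(b)] Suppose that every pairwise intersecting subfamily has a common point, and that at least $\alpha\binom n2$ pairs intersect. Then some point lies in at least $\big(1-\sqrt{d(1-\alpha)}\big)n$ of the sets.
\end{enumerate}
\end{cor}

\begin{proof}
Let $r$ be the largest number of sets with a common point. The proof of the lower bound above did not use $d\le r$. Applied to the nerve, it gives $\mu\ge(n-r)^2/(2d)$, which is (a). In (b) the nerve is flag, so $\mu\le(1-\alpha)n^2/2$.
\end{proof}

The complexes $E(n,r,d)$ show that the constant in (b) is asymptotically best possible for $\alpha>1-1/d$. For intervals, (b) is due to Abbott and Katchalski~\cite{AK}, and for boxes it follows from Eckhoff's theorem.

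\begin{cor}
If a pure shellable flag complex has an $h$-polynomial of degree $d\ge1$, then $h_2\le t_2(h_1,d)$.
\end{cor}

\begin{proof}
Let the facets have $r$ elements, so that $h_1=n-r$. The restriction faces of a shelling have at most $d$ elements, so reversing the shelling gives a sequence of $d$-collapses. The number of non-edges is $\binom{h_1+1}2-h_2$. Theorem~\ref{exact} now gives
\[
h_2\le\sum_{j=1}^{h_1}\Big(j-\Big\lceil\frac jd\Big\rceil\Big)=t_2(h_1,d).\qedhere
\]
\end{proof}

\end{document}
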